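\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\z}{\mathbf z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Universally rigid frameworks of generically globally rigid graphs are limits of generic universally rigid frameworks}
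\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Gortler and Theran proved that a graph that is generically globally rigid in $\R^d$ has at least one generic universally rigid framework in $\R^d$. We show that \emph{every} universally rigid framework of such a graph in $\R^d$, however degenerate, is a limit of generic super stable ones. It follows that a generic universally rigid framework of any subgraph, in any dimension up to $d$, extends exactly to one of the whole graph in $\R^d$. We also show that the graph has a generic super stable tensegrity in which all but at most $\lfloor (d+1)^2/4\rfloor$ edges are cables and the others are struts. This bound is sharp for every $d$.

One step of the argument applies to all graphs. It proves the conjecture of Chen, Connelly, Gortler, Nixon and Theran that universally rigid tensegrities are limits of super stable ones.
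\end{abstract}

\section{Introduction}

This paper determines where in configuration space the generic universally rigid frameworks of a graph can be found.

A \emph{framework} $(G,\p)$ in $\R^d$ consists of a graph $G$ and a point $\p_i\in\R^d$ for each vertex $i$. It is \emph{globally rigid} if its edge lengths determine it up to congruence among frameworks in $\R^d$. It is \emph{universally rigid} if they do so among frameworks of all dimensions. The graph is \emph{generically globally rigid} (GGR) in $\R^d$ if all its generic frameworks in $\R^d$ are globally rigid.

Universal rigidity depends on the positions of the points even when they are generic. Gortler and Thurston \cite{GT} asked whether a GGR graph must have any generic universally rigid framework, and Connelly, Gortler and Theran \cite{CGT} proved that it must. Their framework comes from a particular construction, due to Lov\'asz, Saks and Schrijver \cite{LSS} and Alfakih \cite{Alf}. They later found a second proof, based on the irreducibility of the set of general position stresses \cite{GPS}.

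Both proofs work with frameworks that span $\R^d$, are in general position, and have a stress matrix of maximum rank. (In \cite{GPS}, general position is also relaxed to a spanning condition at each vertex.) A universally rigid framework can fail each of these conditions. In particular, it need not be \emph{super stable}, which means certified by a single positive semidefinite stress. A whole sequence of stresses may be needed \cite{CG}. The two notions do agree for generic frameworks on at least $d+2$ vertices \cite{GT}; see \cite{OT1} for tensegrities. Without genericity, Chen, Connelly, Gortler, Nixon and Theran \cite[Conjecture 2.2]{ladders} conjectured that a universally rigid tensegrity made of cables and struts is at least a limit of super stable ones. They verified this for the three-rung ladder on the line.

We prove that, for a GGR graph, the generic super stable frameworks are dense in the set of all universally rigid frameworks in $\R^d$. The theorem of \cite{CGT} is the special case in which the framework to be approximated has all its points equal. The density statement lets one prescribe part of the generic framework in advance. Its version for tensegrities lets one prescribe the signs of the stress, and we use this to obtain a sharp bound on the number of struts that is independent of the size of the graph. We also prove the conjecture of \cite{ladders}, and we answer negatively, for $d\ge4$, the question in \cite{CGT} of whether the stress variety of a GGR graph is irreducible.

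The proof of density uses three perturbations. The first makes a universally rigid framework super stable, by convex separation and a fixed point argument. The second makes a super stable framework infinitesimally rigid within its affine span. It is a local version of the argument in \cite{CGT} and, like that argument, rests on an idea of Connelly \cite{Con91}. The third raises the dimension of the span by one. It shows that at a typical boundary point of the cone of positive semidefinite stresses, the rank drops by exactly one. Orthogonal representations are needed only for the bound on struts.

\section{Background}

Throughout, $G$ is a simple graph with vertices $1,\dots,n$ and with $m$ edges, and $d\ge1$. We abbreviate positive semidefinite to PSD.

\subsection{Rigidity of Frameworks and Tensegrities}

A \emph{labeling} $\sigma$ declares each edge to be a \emph{bar}, a \emph{cable} or a \emph{strut}, and $(G,\sigma,\p)$ is then a \emph{tensegrity}. A framework is a tensegrity with bars only. A tensegrity is \emph{universally rigid} if $\p$ is congruent to every configuration, in any dimension, in which the bars have the same lengths as in $\p$, the cables are no longer, and the struts are no shorter.

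A \emph{stress} assigns a real number $\omega_{ij}$ to each edge. Its \emph{stress matrix} $\Omega$ is the symmetric matrix of the quadratic form $\sum_{ij}\omega_{ij}(x_i-x_j)^2$ on $\R^n$, where the sum is over the edges. The stress is \emph{proper} if $\omega_{ij}\ge0$ on cables and $\omega_{ij}\le0$ on struts, and \emph{strict} if these inequalities are strict. Neither condition restricts the bars. It is an \emph{equilibrium stress} of $\p$ if $\sum_j\omega_{ij}(\p_i-\p_j)=0$ for every $i$.

Suppose that the affine span of $\p$ has dimension $r$, and identify it with $\R^r$. The \emph{rigidity matrix} $R(\p)$ represents the map
\[
\p'\mapsto\big((\p_i-\p_j)\cdot(\p'_i-\p'_j)\big)_{ij}
\]
from $\R^{rn}$ to $\R^m$. Its kernel consists of the \emph{infinitesimal flexes}. We call $\p$ \emph{infinitesimally rigid} in $\R^r$ if $\rank R(\p)=rn-\binom{r+1}2$. The edge directions \emph{lie on a conic at infinity} if some non-zero quadratic form on $\R^r$ vanishes on all edge vectors $\p_i-\p_j$. The tensegrity is \emph{super stable} if there is no such conic and there is a strict equilibrium stress whose matrix is PSD of rank $n-r-1$.

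The reason for this definition is a theorem of Connelly \cite{Con82}.

\begin{theorem}\label{thm:con}
A super stable tensegrity is universally rigid.
\end{theorem}

Alfakih and Ye \cite{AY} showed that the conic condition is automatic in general position.

\begin{theorem}\label{thm:ay}
Let $n\ge d+2$. If $(G,\p)$ is in general affine position in $\R^d$ and has a PSD equilibrium stress matrix of rank $n-d-1$, then its edge directions do not lie on a conic at infinity.
\end{theorem}

\subsection{Rigidity of Graphs}

A configuration is \emph{generic} if its coordinates are algebraically independent over $\QQ$. We use three known consequences of generic global rigidity.

\begin{theorem}\label{thm:ggr}
Let $G$ be GGR in $\R^d$, with $n\ge d+2$, and let $1\le r\le d$. Then:
\begin{enumerate}
\item[(a)] $G$ is GGR in $\R^r$ \cite[Lemma 2.11]{GTT};
\item[(b)] the generic frameworks of $G$ in $\R^r$ are infinitesimally rigid, by (a) and \cite{AR};
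\item[(c)] $G$ is $(d+1)$-connected \cite{Hen}.
\end{enumerate}
\end{theorem}

Here is the theorem of Connelly, Gortler and Theran \cite{CGT}. Our proofs do not use it.

\begin{theorem}\label{thm:cgt}
If $G$ is GGR in $\R^d$ and $n\ge d+2$, then some non-empty open set of frameworks of $G$ in $\R^d$ consists of infinitesimally rigid and super stable frameworks.
\end{theorem}

It leaves the following question.
\begin{center}
\emph{Which universally rigid frameworks can be made generic\\ by a small perturbation that keeps them universally rigid?}
\end{center}
If $G$ is not GGR, then none can, because no generic framework is even globally rigid \cite{GHT}. Our main result says that otherwise all of them can.

\begin{theorem}\label{thm:main}
Let $G$ be GGR in $\R^d$, with $n\ge d+2$.
\begin{enumerate}
\item[(a)] Every universally rigid framework $(G,\p)$ in $\R^d$, whatever the dimension of its affine span, is a limit of generic super stable frameworks in $\R^d$.
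\item[(b)] Every universally rigid tensegrity $(G,\sigma,\p)$ that affinely spans $\R^d$ is a limit of generic super stable tensegrities $(G,\sigma,\q)$ in $\R^d$.
\item[(c)] There is a generic super stable tensegrity on $G$ in $\R^d$ with no bars and at most $\lfloor(d+1)^2/4\rfloor$ struts. For $G=K_{d+2}$, no smaller number of struts is possible.
\end{enumerate}
In each case, all configurations close enough to the generic ones obtained are infinitesimally rigid and super stable.
\end{theorem}

The spanning hypothesis in (b) cannot be dropped. If all edges are cables, the universally rigid configurations are exactly those with all points equal.

When the given data are generic, approximation can be replaced by equality.

\begin{corollary}\label{cor:ext}
Let $G$ be GGR in $\R^d$, with $n\ge d+2$. Let $H$ be a non-empty subgraph of $G$, let $r\le d$, and let $(H,\p)$ be a generic universally rigid framework in $\R^r$. Then there is a generic super stable framework $(G,\q)$ in $\R^d$ such that $\p_i$ is the vector of the first $r$ coordinates of $\q_i$, for every vertex $i$ of $H$.
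\end{corollary}

The first step towards Theorem~\ref{thm:main} needs no hypothesis on the graph.

\begin{theorem}\label{thm:limit}
Every universally rigid tensegrity $(G,\sigma,\p)$ is a limit of super stable tensegrities $(G,\sigma,\q)$ with the same affine span.
\end{theorem}

The case without bars is \cite[Conjecture 2.2]{ladders}. In that case our stresses are non-zero on every edge, so it does not matter whether the conic condition refers to all edges or only to the stressed ones.

The facts from real algebraic geometry that we need are listed in the appendix.

\section{Stresses as Bilinear Forms}

This section restates the definitions in terms of subspaces and records how the kernel of a stress matrix moves. The idea of treating the conic condition as a transversality condition, analogous to the Strong Arnold Property, is taken from earlier work; see \cite{LV,OT2}.

\subsection{Coordinate spaces}

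Let $E=\{x\in\R^n:\sum_i x_i=0\}$. For a subspace $K\subseteq E$, let $\Sym(K)$ be the space of symmetric bilinear forms on $K$. We identify forms with self-adjoint operators. Norms are operator norms, and orthogonal complements are taken in $E$. We write $\Theta|_K$ for the restriction of a form $\Theta$ to $K\times K$, and we say that $\Theta$ \emph{kills} $P$ if $P\subseteq\ker\Theta$. The product $ab$ of two linear functionals is their symmetrized tensor product.

For an edge $e=ij$, put $a_e(x)=x_i-x_j$. The stress matrices form the $m$-dimensional space
\[
L=\operatorname{span}\{a_e^2\}\subseteq\Sym(E).
\]
We translate configurations so that their barycenter is the origin. A configuration in $\R^r$ is then an $r$-tuple $(x^1,\dots,x^r)\in E^r$ of coordinate vectors. Their span $P$ is its \emph{coordinate space}, and $\dim P$ is the dimension of its affine span.

\begin{lemma}\label{lem:dict}
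Let $\p$ affinely span $\R^r$, and let $P$ be its coordinate space.
\begin{enumerate}
\item[(a)] The equilibrium stress matrices of $\p$ are the members of $L$ that kill $P$.
\item[(b)] The edge directions lie on no conic at infinity if and only if $L|_P=\Sym(P)$.
\item[(c)] The framework is infinitesimally rigid if and only if every form in $\Sym(E)$ agrees on $P\times E$ with a member of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition. For (b), note that $a_e|_P$ is the edge vector of $e$, written in the basis dual to $x^1,\dots,x^r$. A conic at infinity is therefore a non-zero functional on $\Sym(P)$ that annihilates $L|_P$. For (c), the transpose of $R(\p)$ is the map $\Omega\mapsto(\Omega x^1,\dots,\Omega x^r)$, which is restriction to $P\times E$. The restrictions of all symmetric forms to $P\times E$ form a space of dimension $\binom{r+1}2+r(n-1-r)=rn-\binom{r+1}2$.
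\end{proof}

\begin{definition}
A subspace $P\subseteq E$ is \emph{conic-free} if it satisfies the condition in (b), and \emph{infinitesimally rigid} if it satisfies the stronger condition in (c). The zero subspace has both properties. Given a labeling, a \emph{certificate} for $P$ is a strict PSD member of $L$ with kernel $P$. We call $P$ \emph{super stable} if it is conic-free and has a certificate.
\end{definition}

Let $\Gr(r)$ be the Grassmannian of $r$-dimensional subspaces of $E$. If $P_k\to P$ in $\Gr(r)$, then each basis of $P$ is a limit of bases of the $P_k$. To approximate a configuration, it is therefore enough to approximate its coordinate space.

The next lemma is standard; a version of it appears in \cite{CGT}.

\begin{lemma}\label{lem:open}
The subspaces that are both infinitesimally rigid and super stable form an open subset of $\Gr(r)$.
\end{lemma}

\begin{proof}
Let $P$ be such a subspace, with certificate $\Omega$. Infinitesimal rigidity is a maximum rank condition, so it holds for all $Q$ near $P$. The space of members of $L$ that kill $Q$ then has constant dimension, and so varies continuously. It thus contains a form close to $\Omega$. This form is strict and is positive definite on $Q^\perp$.
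\end{proof}

\subsection{Moving the kernel}

Given $K\subseteq E$, put $N=K^\perp$ and write forms in blocks with respect to $E=K\oplus N$:
\[
\Theta=\begin{pmatrix}C&B^t\\B&A\end{pmatrix}.
\]
If $A$ is positive definite, block elimination gives
\begin{equation}\label{eq:schur}
\dim\ker\Theta=\dim K\quad\Longleftrightarrow\quad C=B^tA^{-1}B.
\end{equation}
When this holds, $\Theta$ is PSD and its kernel is the graph of $-A^{-1}B\colon K\to N$.

\begin{definition}
We write $B(\Theta)$ for the block $B$ of $\Theta$, and set
\[
Z(K)=\{\Theta\in L:\Theta|_K=0\},\qquad
T(K)=\{B(\Theta):\Theta\in Z(K)\}\subseteq\Hom(K,N).
\]
\end{definition}

\begin{lemma}\label{lem:tangent}
Let $\Sigma\subseteq L$ be a smooth submanifold consisting of PSD forms of the same rank. Let $\Omega\in\Sigma$ have kernel $K$, let $A=\Omega|_N$, and let $\Theta$ be tangent to $\Sigma$ at $\Omega$. Then:
\begin{enumerate}
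\item[(a)] $\Theta\in Z(K)$;
\item[(b)] the derivative of the kernel in the direction $\Theta$ is $-A^{-1}B(\Theta)$;
\item[(c)] $B(\Theta)^tA^{-1}B(\Theta)\in L|_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a curve in $\Sigma$ that passes through $\Omega$ at $s=0$ with velocity $\Theta$, and let $C_s,B_s,A_s$ be its blocks. Then $A_0=A$ and $B_s=sB(\Theta)+O(s^2)$, which gives (b). By \eqref{eq:schur},
\[
C_s=s^2B(\Theta)^tA^{-1}B(\Theta)+O(s^3).
\]
This gives (a). It also gives (c), since $C_s$ lies in the linear space $L|_K$ for all $s$.
\end{proof}

\section{Three Perturbations}

\subsection{A universally rigid tensegrity can be made super stable}

Let $(G,\sigma,\p)$ be universally rigid, with coordinate space $P$ of dimension $r$. Let $\cC\subseteq L$ be the convex cone of proper stress matrices. Let $X_0$ be the Gram matrix of $\p$, which is a PSD operator on $E$ with range $P$.

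Every PSD operator $X$ on $E$ is the Gram matrix of some configuration $\q$, and the trace inner product satisfies $\ip\Omega X=\sum_{ij}\omega_{ij}|\q_i-\q_j|^2$. Universal rigidity therefore says that
\begin{equation}\label{eq:ur}
X\succeq0\ \text{ and }\ \ip\Omega{X-X_0}\le0\text{ for all }\Omega\in\cC
\quad\Longrightarrow\quad X=X_0.
\end{equation}
We will find an approximate certificate and then correct it. The first lemma supplies the corrections.

\begin{lemma}\label{lem:correct}
There are a constant $c$ and a continuous map $\tau\colon\Sym(P)\to\cC$ with $\tau(S)|_P=S$ and $\|\tau(S)\|\le c\|S\|$. In particular, $P$ is conic-free.
\end{lemma}

\begin{proof}
If the convex cone $\cC|_P$ were not all of $\Sym(P)$, it would lie in a closed half-space. There would then be a non-zero self-adjoint $S$ with range in $P$ such that $\ip\Omega S\le0$ on $\cC$. For small $\varepsilon>0$, the operator $X_0+\varepsilon S$ would contradict \eqref{eq:ur}.

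So we can take a basis $S_\alpha$ of $\Sym(P)$ and forms $\Theta_\alpha^\pm\in\cC$ that restrict to $\pm S_\alpha$. Define
\[
\tau\Big(\sum s_\alpha S_\alpha\Big)=\sum\big(\max(s_\alpha,0)\,\Theta^+_\alpha+\max(-s_\alpha,0)\,\Theta^-_\alpha\big).\qedhere
\]
\end{proof}

The second lemma is an instance of the asymptotic Farkas lemma. Let $\Pi$ be the orthogonal projection onto $P^\perp$.

\begin{lemma}\label{lem:farkas}
There are strict $\Omega_k\in\cC$ and positive numbers $\delta_k\to0$ such that $\Omega_k\succeq\Pi-\delta_kI$ and $\Omega_k|_P\to0$.
\end{lemma}

\begin{proof}
We claim that $(\Pi,0)$ lies in the closure of the convex cone
\[
\{(\Omega-Y,\ \ip\Omega{X_0}+t):\Omega\in\cC,\ Y\succeq0,\ t\ge0\}\subseteq\Sym(E)\times\R.
\]
If not, separation gives $X\in\Sym(E)$ and $s\in\R$ such that $\ip X\Pi>0$ and
\[
\ip X{\Omega-Y}-s\big(\ip\Omega{X_0}+t\big)\le0
\]
for all such $\Omega,Y,t$. Hence $X\succeq0$, $s\ge0$, and $\ip\Omega{X-sX_0}\le0$ on $\cC$. Applying \eqref{eq:ur} to $(X+X_0)/(1+s)$ gives $X=sX_0$. This contradicts $\ip X\Pi>0$.

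The claim provides $\Omega_k\in\cC$ and $\delta_k\to0$ with $\Omega_k\succeq\Pi-\delta_kI$ and $\limsup\ip{\Omega_k}{X_0}\le0$. The forms $(\Omega_k+\delta_kI)|_P$ are PSD and $X_0$ is positive definite on $P$, so these forms tend to zero. To make $\Omega_k$ strict, add $1/k$ times a fixed strict stress matrix and adjust $\delta_k$.
\end{proof}

The sequence $\Omega_k$ may be unbounded, so the estimates below must not depend on its size.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By the min-max principle, the $r$ smallest eigenvalues of $\Omega_k$ on $E$ tend to zero, and the others are at least $1-\delta_k$. Let $P_k$ be the span of the eigenvectors for the $r$ smallest. For unit vectors $v\in P_k$ we have $|\Pi v|^2\le\Omega_k(v,v)+\delta_k$, which tends to zero uniformly. Thus $P_k\to P$. Choose orthogonal maps $U_k\to I$ with $U_kP=P_k$. With respect to $P\oplus P^\perp$,
\[
U_k^t\Omega_kU_k=\begin{pmatrix}\Lambda_k&0\\0&A_k\end{pmatrix},\qquad
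\Lambda_k\to0,\qquad A_k\succeq(1-\delta_k)I.
\]

Put $\rho_k=2\|\Lambda_k\|$. For $S\in\Sym(P)$ with $\|S\|\le\rho_k$, let $C_S,B_S,A_S$ be the blocks of $U_k^t(\Omega_k+\tau(S))U_k$. For large $k$,
\[
\|C_S-\Lambda_k-S\|\le2c\|U_k-I\|\rho_k,\qquad
\|B_S\|\le c\rho_k,\qquad A_S\succeq\tfrac12I.
\]
So the continuous map $f(S)=S-(C_S-B_S^tA_S^{-1}B_S)$ satisfies
\[
\|f(S)\|\le\big(\tfrac12+2c\|U_k-I\|+2c^2\rho_k\big)\rho_k\le\rho_k
\]
once $k$ is large. By Brouwer's theorem, $f$ has a fixed point $S$ in the closed ball of radius $\rho_k$.

At the fixed point, \eqref{eq:schur} shows that $\Omega_k+\tau(S)$ is PSD with an $r$-dimensional kernel $Q_k$. This stress is strict, because it is the sum of a strict and a proper stress. The space $Q_k$ is the image under $U_k$ of the graph of a map of norm at most $2c\rho_k$, so $Q_k\to P$. Being conic-free is an open condition, and it holds at $P$. Hence $Q_k$ is super stable for large $k$.
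\end{proof}

\subsection{For a GGR graph, a super stable tensegrity can be made infinitesimally rigid}

\begin{proposition}\label{prop:rigid}
Let $G$ be GGR in $\R^r$, with $r\ge1$, and fix a labeling. Every super stable $P_0\in\Gr(r)$ is a limit of subspaces that are infinitesimally rigid and super stable.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be a certificate for $P_0$. Let $\Sigma$ be the set of forms with $r$-dimensional kernel in a small neighborhood of $\Omega_0$ in $L$. By \eqref{eq:schur}, it is the zero set of $C-B^tA^{-1}B$. The derivative of this map at $\Omega_0$ is the restriction $L\to\Sym(P_0)$, which is onto. If the neighborhood is small enough, then $\Sigma$ is a manifold of codimension $\binom{r+1}2$ in $L$, and each of its members is a certificate for a conic-free subspace as close to $P_0$ as we wish. It suffices to show that one of these subspaces is infinitesimally rigid.

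Let $\gamma\colon\Sigma\to\Gr(r)$ be the kernel map. Suppose that $\gamma(\Omega)=P$, and let $\p$ be a basis of $P$. By Lemma~\ref{lem:tangent}(a) and a comparison of dimensions, the tangent space of $\Sigma$ at $\Omega$ is $Z(P)$. The image of $d\gamma$ is therefore $A^{-1}T(P)$, where $A=\Omega|_N$ and $N=P^\perp$. Since $P$ is conic-free,
\begin{equation}\label{eq:rank}
\rank R(\p)=\binom{r+1}2+\dim T(P)=\binom{r+1}2+\rank d\gamma_\Omega.
\end{equation}
So $P$ is infinitesimally rigid exactly when $\gamma$ is a submersion at $\Omega$.

Choose $\Omega$ at which $d\gamma$ has maximum rank, and suppose that $\gamma$ is not a submersion there. By the constant rank theorem, $\gamma$ maps a small neighborhood of $\Omega$ onto a submanifold of $\Gr(r)$ of positive codimension. Let $Y\subseteq E^r$ be the set of all ordered bases of the members of this submanifold. It is a manifold of positive codimension, and its tangent space at $\p=(x^1,\dots,x^r)$ is
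\[
P^r\oplus V,\qquad V=\{(A^{-1}Bx^1,\dots,A^{-1}Bx^r):B\in T(P)\}\subseteq N^r.
\]
By \eqref{eq:rank}, the spaces $F_\q\subseteq E^r$ of infinitesimal flexes of the points $\q\in Y$ have constant dimension. They form a smooth vector bundle $F$ over $Y$.

We claim that $P^r+V+F_\p=E^r$. Let $\z\in N^r$ be orthogonal to $V$ for the inner product that $A$ defines on $N^r$. Then the functional $\Theta\mapsto\sum_\alpha\Theta(x^\alpha,z^\alpha)$ on $L$ vanishes on $Z(P)$, so it depends only on $\Theta|_P$. It can therefore be written as $\sum_\alpha\Theta(x^\alpha,u^\alpha)$ for some $\mathbf u\in P^r$. Taking $\Theta=a_e^2$ shows that $\z-\mathbf u\in F_\p$. This proves the claim.

It follows that the map $F\to E^r$ given by $(\q,\q')\mapsto\q+\q'$ is a submersion at $(\p,0)$. Its image contains an open set. Almost every point of $E^r$ is globally rigid and lies outside $Y$, so some $\q+\q'$ has both properties.

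We finish with Connelly's observation \cite{Con91} that $\q+\q'$ and $\q-\q'$ have the same edge lengths when $\q'$ is an infinitesimal flex of $\q$. By global rigidity they have the same Gram matrix, and so the same coordinate space. This space has dimension at most $r$, and it contains the coordinate space of their average $\q$. Hence $\q+\q'$ is a basis of the same subspace as $\q$. So $\q+\q'\in Y$, a contradiction.
\end{proof}

\subsection{A super stable framework can be lifted by one dimension}

In this subsection all edges are bars. For the ladder on the line, lifts of the following kind were constructed explicitly in \cite{ladders}.

\begin{proposition}\label{prop:lift}
Let $0\le r\le n-2$, and suppose that the generic frameworks of $G$ in $\R^{r+1}$ are infinitesimally rigid. Let $\cO\subseteq\Gr(r)$ be a non-empty open set of infinitesimally rigid, super stable subspaces. Then some member of $\cO$ is contained in a super stable subspace of dimension $r+1$.
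\end{proposition}

The bases of infinitesimally rigid $(r+1)$-dimensional subspaces form a dense open subset of $E^{r+1}$. After shrinking $\cO$, we may therefore assume that it is semi-algebraic, and that each $P\in\cO$ lies in an infinitesimally rigid subspace $P\oplus\R\ell$.

We move a certificate to the boundary of the cone of PSD equilibrium stresses, where its kernel grows by some dimension $h$. The work lies in showing that $h=1$ at a typical boundary point.

\begin{lemma}\label{lem:count}
There are $P\in\cO$ and a PSD form $\Omega\in L$, whose kernel $K$ contains $P$ and has dimension $r+h$ with $h\ge1$, such that $W=L|_K$ has the following properties.
\begin{enumerate}
\item[(a)] Every form in $\Sym(K)$ agrees on $P\times K$ with a member of $W$.
\item[(b)] The members of $W$ that kill $P$ are the multiples of $w_0=\Omega_1|_K$, where $\Omega_1$ is a certificate for $P$. The form $w_0$ is PSD of rank $h$.
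\item[(c)] $B^tA^{-1}B\in W$ for all $B\in T(K)$, where $A=\Omega|_{K^\perp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\in\cO$, the members of $L$ that kill $P$ form a space of dimension $s=m-rn+\binom{r+1}2$. The PSD ones form a closed convex cone. A certificate for $P$ is an interior point of this cone, and its negative lies outside the cone. So the boundary has dimension $s-1$. A boundary point is not positive definite on $P^\perp$, so its kernel is larger than $P$. Thus the semi-algebraic set
\[
\{(P,\Omega)\in\cO\times L:\ \Omega\succeq0,\ P\subsetneq\ker\Omega\}
\]
has dimension at least $r(n-1-r)+s-1=m-\binom{r+1}2-1$.

For some $h\ge1$, the same bound holds for the subset on which $\dim\ker\Omega=r+h$. The projection of this subset to $L$ has fibers of dimension at most $rh$. Its image therefore contains a non-empty smooth manifold $\Sigma$ with
\[
\dim\Sigma\ge m-\binom{r+1}2-rh-1.
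\]
Take $\Omega\in\Sigma$, with kernel $K$, and take $P\in\cO$ contained in $K$. By Lemma~\ref{lem:tangent}(a),
\begin{equation}\label{eq:dimW}
\dim W=m-\dim Z(K)\le m-\dim\Sigma\le\binom{r+1}2+rh+1.
\end{equation}

Part (a) holds because $P$ is infinitesimally rigid. So restriction to $P\times K$ maps $W$ onto a space of dimension $\binom{r+1}2+rh$. The kernel of this map contains $w_0$, which is PSD of rank $h\ge1$. Hence equality holds throughout \eqref{eq:dimW}. This proves (b). It also shows that $Z(K)$ is the tangent space of $\Sigma$ at $\Omega$, so (c) follows from Lemma~\ref{lem:tangent}(c).
\end{proof}

We keep the notation of Lemma~\ref{lem:count}, and put $N=K^\perp$.

\begin{lemma}\label{lem:psd}
If $h\ge2$, then every $r$-dimensional subspace of $K$ is killed by a non-zero PSD member of $W$.
\end{lemma}

\begin{proof}
Suppose that $\Theta\in L$ vanishes on $P\times K$. By Lemma~\ref{lem:count}(b), there is a unique $\lambda$ such that $\Theta'=\Theta-\lambda\Omega_1$ lies in $Z(K)$. The forms $\Theta$ and $\Theta'$ agree on $P\times E$. We use this twice to study the restriction map
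\[
T(K)\to\Hom(P,N).
\]

First, the map is onto. Since $P$ is infinitesimally rigid, there is a $\Theta\in L$ that vanishes on $P\times K$ and has any prescribed values on $P\times N$. Then $B(\Theta')$ has the prescribed restriction.

Second, the map is not injective. As $h\ge2$, there is a functional $\varphi$ on $E$ that vanishes on $P$ and whose restriction to $K$ is not a multiple of $\Omega_1(\ell,\cdot)|_K$. As $\ell\notin P$, some symmetric form $\Theta$ kills $P$ and has $\Theta(\ell,\cdot)=\varphi$. Since $P\oplus\R\ell$ is infinitesimally rigid, we can take $\Theta\in L$. Now $\Theta'\in Z(K)$ kills $P$, but it does not kill $K$, because $\Theta'(\ell,\cdot)|_K\ne0$. So $B(\Theta')$ is non-zero and vanishes on $P$.

We conclude that $\dim T(K)>r\dim N$. For any $r$-dimensional $Q\subseteq K$, some non-zero $B\in T(K)$ must therefore vanish on $Q$. The form $B^tA^{-1}B$ is non-zero, is PSD, and kills $Q$. It lies in $W$ by Lemma~\ref{lem:count}(c).
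\end{proof}

The last lemma uses the fact that $L$ is spanned by forms of rank one.

\begin{lemma}\label{lem:one}
We have $h=1$.
\end{lemma}

\begin{proof}
Suppose that $h\ge2$. Write $w_0=y_1^2+\dots+y_h^2$, where the $y_\alpha$ are a basis of the functionals on $K$ that vanish on $P$. Fix an edge $e$ and put $a=a_e|_K$, so that $a^2\in W$. We claim that
\begin{equation}\label{eq:claim}
ay_\alpha\in W\qquad(1\le\alpha\le h).
\end{equation}
If $a$ vanishes on $P$, then $a^2$ is a multiple of $w_0$. Comparing ranks gives $a=0$, and the claim is trivial. So we may assume that $a,y_1,\dots,y_h$ are linearly independent.

By Lemma~\ref{lem:count}(a) and (b), for each $s\in\R^h$ there is a unique symmetric $h\times h$ matrix $H(s)$ of trace zero such that
\[
2a\sum_\alpha s_\alpha y_\alpha+\sum_{\alpha,\beta}H(s)_{\alpha\beta}\,y_\alpha y_\beta\in W.
\]
By uniqueness, $H$ is linear. We must show that $H=0$.

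Put $M(s)=I+H(s)$. Where $M(s)$ is invertible, put $\lambda=M(s)^{-1}s$ and $z_\alpha=y_\alpha+\lambda_\alpha a$. Then
\[
w_s:=\sum_{\alpha,\beta}M(s)_{\alpha\beta}\,z_\alpha z_\beta
=w_0+\Big(2a\sum_\alpha s_\alpha y_\alpha+\sum_{\alpha,\beta}H(s)_{\alpha\beta}\,y_\alpha y_\beta\Big)+(\lambda\cdot s)\,a^2
\]
is a member of $W$. The $z_\alpha$ are independent, so $w_s\ne0$ and their common kernel $P_s\subseteq K$ has dimension $r$. The products $z_\alpha z_\beta$ with $\alpha\le\beta$ are a basis of the space of forms on $K$ that kill $P_s$.

At $s=0$, this space meets $W$ in a line, by Lemma~\ref{lem:count}(b). Meeting $W$ in dimension at most one is a lower bound on the rank of a matrix whose entries are rational in $s$. It therefore holds for a dense set of $s\in\R^h$. For these $s$, the only members of $W$ that kill $P_s$ are the multiples of $w_s$. Lemma~\ref{lem:psd} then shows that $w_s$ is semidefinite, and hence so is $M(s)$. The trace of $M(s)$ is $h>0$, so $M(s)$ is PSD. By continuity, $I+H(s)\succeq0$ for every $s\in\R^h$. Since $H$ is linear, this forces $H=0$, which proves \eqref{eq:claim}.

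The graph is connected, because it has an infinitesimally rigid framework in $\R^{r+1}$. So the functionals $a_e|_K$ span the dual of $K$, and \eqref{eq:claim} gives $y_1^2\in W$. This form kills $P$ and has rank one, which contradicts Lemma~\ref{lem:count}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
By Lemma~\ref{lem:one}, $\dim K=r+1$. Equality in \eqref{eq:dimW} gives $\dim W=\binom{r+2}2$, so $K$ is conic-free. It contains $P\in\cO$ and has the certificate $\Omega$.
\end{proof}

\subsection{Combining the perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Fix the labeling. Let $\cU$ be the set of configurations that affinely span $\R^d$ and are infinitesimally rigid and super stable. It is open by Lemma~\ref{lem:open}, so its generic points are dense in it. It suffices to show that $\p$ is in the closure $\overline\cU$. This also gives the last sentence of the theorem.

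If $\p$ spans $\R^d$, then $\p\in\overline\cU$ by Theorem~\ref{thm:limit} and Proposition~\ref{prop:rigid}. This proves (b).

For (a), we use downward induction on the dimension $r$ of the affine span of $\p$. The case $r=d$ has just been done, so let $r<d$. After an isometry, $\p$ lies in $\R^r\times\{0\}$ and has its barycenter at the origin. We apply Theorem~\ref{thm:limit} and then, if $r\ge1$, Proposition~\ref{prop:rigid}, whose hypothesis holds by Theorem~\ref{thm:ggr}(a). With Lemma~\ref{lem:open}, this shows that every neighborhood of the coordinate space of $\p$ contains a non-empty open set of infinitesimally rigid, super stable subspaces.

By Theorem~\ref{thm:ggr}(b), Proposition~\ref{prop:lift} applies to this open set. So there are configurations $(x^1,\dots,x^r,0,\dots,0)$ arbitrarily close to $\p$ for which $x^1,\dots,x^r$ extend to a basis $x^1,\dots,x^r,y$ of a super stable subspace. For $\varepsilon\ne0$, the configuration
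\[
(x^1,\dots,x^r,\varepsilon y,0,\dots,0)
\]
has an $(r+1)$-dimensional span, and it is universally rigid by Theorem~\ref{thm:con}. By induction it lies in $\overline\cU$. Letting $\varepsilon\to0$, we obtain points of $\overline\cU$ arbitrarily close to $\p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Regard $\p$ as lying in $\R^r\times\{0\}\subseteq\R^d$. Since $G$ is connected, we can place the remaining vertices one at a time, each at the same point as a neighbor that has already been placed. The edges of length zero force these coincidences in any framework with the same edge lengths. So the resulting framework of $G$ is universally rigid, and it lies in $\overline\cU$.

Let $\pi$ be the projection that keeps the first $r$ coordinates of the vertices of $H$. We have shown that $\p$ lies in the closure of $\pi(\cU)$. The set $\pi(\cU)$ is semi-algebraic and defined over $\QQ$, so the generic point $\p$ is not on its boundary. Hence $\cU\cap\pi^{-1}(\p)$ is a non-empty open subset of $\pi^{-1}(\p)$. Choose $\q$ in it with its remaining coordinates algebraically independent over $\QQ(\p)$.
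\end{proof}

\section{Tensegrities with Few Struts}

By Theorem~\ref{thm:main}(b), a labeling of a GGR graph has a generic super stable realization once it has any universally rigid realization that spans $\R^d$. We find one with few struts by controlling the signs in the construction of Lov\'asz, Saks and Schrijver \cite{LSS} and Alfakih \cite{Alf}.

\subsection{Orthogonal representations with few positive inner products}

Let $G$ be $(d+1)$-connected, with $n\ge d+2$, and put $D=n-d-1$. Each vertex has at most $D-1$ non-neighbors.

\begin{definition}
A \emph{general position orthogonal representation} (GOR) of $G$ is a sequence $v_1,\dots,v_n\in\R^D$ in which any $D$ vectors are independent, and the vectors of distinct non-adjacent vertices are orthogonal. An initial segment of a GOR is called a \emph{partial GOR}. Given a partial GOR $v_1,\dots,v_{i-1}$, let $S_i$ be the space of vectors orthogonal to $v_j$ for every non-neighbor $j<i$ of $i$.
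\end{definition}

\begin{theorem}[\cite{LSS}]\label{thm:lss}
A $(d+1)$-connected graph has a GOR in $\R^{n-d-1}$.
\end{theorem}

The next lemma is implicit in \cite{LSS}.

\begin{lemma}\label{lem:extend}
If $v_1,\dots,v_{i-1}$ is a partial GOR and $i\le n$, then so is $v_1,\dots,v_{i-1},v$ for all $v$ in a dense subset of $S_i$.
\end{lemma}

\begin{proof}
Complete the sequence to a GOR $v_1,\dots,v_n$, and replace $v_i$ by $v\in S_i$. Then, for $l=i+1,\dots,n$ in turn, replace $v_l$ by its projection onto the orthogonal complement of the current vectors of the earlier non-neighbors of $l$. At $v=v_i$ those vectors are independent and nothing changes. So, on a Zariski open neighborhood of $v_i$ in $S_i$, the new vectors are rational functions of $v$ and all their $D\times D$ determinants are non-zero. They satisfy the orthogonality conditions by construction.
\end{proof}

\begin{lemma}\label{lem:signs}
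There is a GOR in which $v_i\cdot v_j\ne0$ for every edge $ij$, at most $\lfloor(d+1)^2/4\rfloor$ of these inner products are positive, and $v_i\cdot v_j\le0$ whenever $j<i\le D+1$.
\end{lemma}

\begin{proof}
We choose the vectors in order. The empty sequence is a partial GOR by Theorem~\ref{thm:lss}. At step $i$, it suffices to find a vector in $S_i$ whose inner products with the earlier neighbors are non-zero and have suitable signs. These are open conditions, so by Lemma~\ref{lem:extend} a nearby vector satisfies them and continues the partial GOR.

For $i\le D+1$, the earlier vectors are independent. We can thus make the inner products with all earlier neighbors negative.

Now let $i=D+t$, with $2\le t\le d+1$. Among the $D+t-1$ earlier vertices, choose a set $J$ of size $D-1$ that includes all earlier non-neighbors of $i$. Let $u\ne0$ be orthogonal to the $v_j$ with $j\in J$. By general position, its inner products with the other $t$ earlier vectors are non-zero. After replacing $u$ by $-u$ if necessary, at most $\lfloor t/2\rfloor$ of them are positive. Choose $u'\in S_i$ with $u'\cdot v_j=-1$ for all neighbors $j\in J$ of $i$. For small $\varepsilon>0$, the vector $u+\varepsilon u'\in S_i$ has non-zero inner products with all earlier neighbors, and at most $\lfloor t/2\rfloor$ of these are positive.

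The total number of positive inner products on edges is at most $\sum_{t=2}^{d+1}\lfloor t/2\rfloor=\lfloor(d+1)^2/4\rfloor$.
\end{proof}

\subsection{Centering without changing signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Theorem~\ref{thm:ggr}(c), we can take the GOR of Lemma~\ref{lem:signs}. There is a linear dependence $\sum_{i\le D+1}\beta_iv_i=0$, with every $\beta_i\ne0$ by general position. The inner products between distinct vectors in this sum are non-positive, so
\[
\Big|\sum_{i\le D+1}|\beta_i|v_i\Big|^2\le\Big|\sum_{i\le D+1}\beta_iv_i\Big|^2=0.
\]
Thus the numbers $|\beta_i|$ also give a dependence. Since $v_1,\dots,v_D$ is a basis, there is another dependence in which every $v_i$ with $i>D+1$ has coefficient $1$. Adding a small positive multiple of it, we obtain $\sum_{i=1}^n\alpha_iv_i=0$ with every $\alpha_i>0$.

As in \cite{Alf}, the Gram matrix $\Omega$ of the vectors $\alpha_iv_i$ is a PSD stress matrix of rank $n-d-1$. Its stress $\omega_{ij}=-\alpha_i\alpha_j\,v_i\cdot v_j$ is non-zero on every edge, and negative on at most $\lfloor(d+1)^2/4\rfloor$ edges. Label those edges as struts and the others as cables.

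Let $\p$ be a configuration in $\R^d$ whose coordinate space is the kernel of $\Omega$ in $E$. The values of a non-zero affine function on $\p$ are the coefficients of a non-trivial dependence among the $\alpha_iv_i$, so at most $d$ of them vanish. Hence $\p$ is in general position. By Theorem~\ref{thm:ay} the tensegrity is super stable, and so it is universally rigid. Theorem~\ref{thm:main}(b) now gives a generic super stable tensegrity with the same labeling.

For sharpness, consider a generic super stable tensegrity on $K_{d+2}$ in $\R^d$ without bars. Its certificate has rank one, so it equals $\lambda\lambda^t$ for some $\lambda\in\R^{d+2}$. By strictness no $\lambda_i$ is zero, and the struts are the pairs with $\lambda_i\lambda_j>0$. If $k$ entries of $\lambda$ are positive, the number of struts is
\[
\binom k2+\binom{d+2-k}2\ge\Big\lfloor\frac{(d+1)^2}4\Big\rfloor.\qedhere
\]
\end{proof}

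\begin{remark}
Two struts therefore suffice in the plane, and four in $\R^3$. In the construction, every strut is incident to one of the last $d$ vertices, and these can be chosen freely.
\end{remark}

\section{The Stress Variety}

Let $\Str\subseteq L$ be the real algebraic set of stress matrices of rank at most $n-d-1$. Connelly, Gortler and Theran \cite{CGT} asked whether $\Str$ is irreducible whenever $G$ is GGR in $\R^d$, and showed that this would give another proof of Theorem~\ref{thm:cgt}. The proof of Proposition~\ref{prop:rigid} uses only the structure of $\Str$ near a certificate. The global statement is in fact false.

\begin{proposition}
Let $d\ge4$, $s=d+2$ and $t=\binom{d+1}2$. Then $K_{s,t}$ is GGR in $\R^d$, and its stress variety $\Str$ is reducible.
\end{proposition}

\begin{proof}
The graph $K_{s,t}$ is GGR in $\R^d$ whenever $s,t\ge d+1$ and $s+t\ge\binom{d+2}2+1$ \cite{bip}. These inequalities hold here.

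Let $\Lambda\subseteq L$ be the linear space of stress matrices whose diagonal entries vanish on the side with $t$ vertices. Its dimension is $m-t$. In a member of $\Lambda$, the $t\times t$ block is zero. The $s\times t$ block thus has zero column sums, and so has rank at most $s-1$. The kernel in $\R^n$ then contains $t-s+1$ independent vectors supported on that side, as well as the all-ones vector. Its dimension is at least $t-s+2=\binom d2\ge d+2$. So $\Lambda\subseteq\Str$, and $\Lambda$ contains no matrix of rank $n-d-1$.

By Theorem~\ref{thm:main}, there is a certificate $\Omega_0$ for a conic-free $d$-dimensional subspace. It lies in $\Str\setminus\Lambda$. Take blocks with respect to this subspace. The $t$ entries on and above the diagonal of $\det(A)\,(C-B^tA^{-1}B)$ are minors of order $n-d$, so they vanish on $\Str$. Their differentials on $L$ are independent at $\Omega_0$, as in the proof of Proposition~\ref{prop:rigid}.

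Suppose that $\Str$ is irreducible. Then the subset where these differentials are dependent has smaller dimension than $\Str$. The rest of $\Str$ lies in a manifold of dimension $m-t$, so $\dim\Str\le m-t$. But $\Lambda$ is a proper algebraic subset of dimension $m-t$, a contradiction.
\end{proof}

The example uses matrices of lower rank. It is consistent with the irreducibility of the general position stresses \cite{GPS}, and it does not decide whether the matrices of rank exactly $n-d-1$ form an irreducible set.

\appendix
\section{Facts from real algebraic geometry}

The first three facts can be found in \cite{BCR}.
\begin{enumerate}
\item A set defined by a first-order formula over the reals, with rational coefficients, is semi-algebraic and defined over $\QQ$. Projections of semi-algebraic sets are semi-algebraic.
\item A semi-algebraic set is a finite union of smooth submanifolds, and its dimension is the largest of their dimensions. If $f\colon X\to Y$ is a semi-algebraic surjection whose fibers all have dimension at least $k$, then $\dim X\ge\dim Y+k$. If they all have dimension at most $k$, then $\dim X\le\dim Y+k$.
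\item A proper algebraic subset of an irreducible real algebraic set has smaller dimension.
\item A generic point is not on the boundary of a semi-algebraic set defined over $\QQ$. Indeed, the finitely many non-zero polynomials in a description of the set do not vanish at the point, so their signs are constant near it.
\end{enumerate}

\end{document}
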